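# A matroid polytope is the convex hull of the rows of its distance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineda-Villavicencio and Schröter proved that the graph of a matroid polytope determines its dimension and combinatorial type among matroid polytopes. We prove this with a few lines of linear algebra: the polytope is affinely isomorphic to the convex hull of the rows of the distance matrix of its graph. The same distance formula gives short proofs of their two companion results, the classification of matroids with isomorphic basis graphs and an $O(n^3)$ recognition and reconstruction algorithm. Everything is proved from the exchange axiom.

## 1. Introduction

A *matroid* $M$ of rank $r$ on a finite set $E$ is a nonempty family $\mathcal B$ of $r$-subsets of $E$, called *bases*, satisfying the following axiom.

> **(X)** If $A,B\in\mathcal B$ and $a\in A\setminus B$, then there is $b\in B\setminus A$ such that $A-a+b$ and $B+a-b$ are in $\mathcal B$.

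As in [PS], we use the symmetric form of the exchange axiom, which is equivalent to the usual one [Br].

The *matroid polytope* $P(M)\subseteq\mathbb R^E$ is the convex hull of the indicator vectors $\chi_A$ of the bases. The *basis graph* $G(M)$ has vertex set $\mathcal B$, with $A$ and $B$ adjacent when $|A\setminus B|=1$. It is the vertex-edge graph of $P(M)$ (Lemma 1). We write $d$ for graph distance.

A *loop* is an element in no basis, and a *coloop* is an element in every basis. The bases of the *dual* $M^*$ are the complements of the bases of $M$. For matroids $M_1,M_2$ on disjoint sets, the bases of $M_1\oplus M_2$ are the unions of a basis of $M_1$ with a basis of $M_2$. The *components* of a matroid are its indecomposable direct summands.

### Results

**Theorem A.** *The polytope $P(M)$ is affinely isomorphic to the convex hull of the rows of the distance matrix $D=(d(A,B))_{A,B\in\mathcal B}$ of its graph, with $\chi_A$ corresponding to row $A$. In particular, the abstract graph of a matroid polytope determines its dimension and face lattice among all matroid polytopes.*

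**Theorem B.** *Two matroids have isomorphic basis graphs if and only if, after their loops and coloops are deleted, they differ only by an isomorphism and by dualising some components.*

**Theorem C.** *Given an arbitrary graph $G$ with $n\ge1$ vertices, one can decide in $O(n^3)$ steps whether $G$ is a basis graph. If it is, one obtains in the same time a labelling of its vertices by the bases of a matroid with basis graph $G$, and hence the $0/1$ vertices of a matroid polytope with graph $G$.*

### Previous work

The second sentence of Theorem A is the main theorem of Pineda-Villavicencio and Schröter [PS, Theorem 18]. Theorems B and C are their Theorem 13 and Proposition 14. Theorem B goes back to Holzmann, Norton and Tobey [HNT, Theorem 5.3], whose method is summarised in [MOSS, §2.2]. Grande and Rué [GR, §2.1] deduced from the connected case of Theorem B that combinatorially equivalent polytopes of connected matroids are congruent.

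All the earlier arguments that I know reach the polytope by first reconstructing the matroid. In [HNT] and [PS], that reconstruction has four steps:

1. Recover a bipartite exchange structure from the neighbourhood of one vertex.
2. Use matroid connectivity to control the choice of its two sides.
3. Analyse the common neighbours of two bases at distance two.
4. Propagate labels across squares, by induction on distance.

For these steps and for the algorithm, [PS] invokes Whitney's theorem on line graphs, Maurer's characterisation of basis graphs [Ma], and a line graph recognition algorithm.

### What is new

The main contribution is the explicit formula in Theorem A and its direct proof, neither of which I have found in the literature. The proof does not reconstruct the matroid. Its ingredients are classical: the distance formula for basis graphs, and the principle that a point configuration can be recovered from its inner products (compare Schoenberg [Sc]).

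Theorems B and C are then proved without the four steps or the three outside results above. We read each element of the matroid off a single edge of the graph. This idea (Lemma 2) is due to Chepoi [Ch, (2.6)–(2.8)], who used it, following Djoković [Dj], to characterise isometric subgraphs of Johnson graphs. We include its short proof. Chepoi constructs his embedding through an auxiliary line graph. Here a counting argument replaces that construction.

## 2. Reconstructing the polytope

Both parts of the following lemma are standard; for (ii) see [GGMS].

**Lemma 1.** *Let $M$ be a matroid of rank $r$.*

*(i) Any two bases $A,B$ are joined in $G(M)$ by a path along which only elements of $A\triangle B$ are exchanged, and*
$$d(A,B)=|A\setminus B|=r-\langle\chi_A,\chi_B\rangle. \tag{1}$$

*(ii) $G(M)$ is the vertex-edge graph of $P(M)$.*

*Proof.* (i) A step from a basis $X$ to a neighbour changes $|X\setminus B|$ by at most one. If $X\neq B$, then (X) supplies a step that lowers it, by exchanging an element of $X\setminus B$ for one of $B\setminus X$. Start at $X=A$ and repeat.

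(ii) If $|A\setminus B|=1$, then $A$ and $B$ are the only $r$-sets that agree with $A$ outside $A\triangle B$. So a face of the unit cube meets $P(M)$ in the segment $[\chi_A,\chi_B]$, which is therefore an edge. If $|A\setminus B|\ge2$, then (X) gives bases $A',B'\notin\{A,B\}$ with $\chi_A+\chi_B=\chi_{A'}+\chi_{B'}$, so the segment is not an edge. ∎

**Proof of Theorem A.** Define an affine map $\Phi\colon\mathbb R^E\to\mathbb R^{\mathcal B}$ by
$$\Phi(x)=\bigl(r-\langle x,\chi_B\rangle\bigr)_{B\in\mathcal B}.$$
By (1), $\Phi(\chi_A)$ is row $A$ of $D$, so $\Phi$ maps $P(M)$ onto the convex hull of the rows. Suppose that $x,y$ lie in the affine hull of $P(M)$ and $\Phi(x)=\Phi(y)$. Then $x-y$ is a linear combination of the vectors $\chi_B$ and is orthogonal to all of them, so $x=y$. Thus $\Phi$ is injective on the affine hull of $P(M)$, as required. ∎

This completes the proof of the main theorem. It also describes the faces in terms of the graph alone. A nonempty set of vertices is the vertex set of a face exactly when it is the set of minimisers of
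$$A\longmapsto\sum_{B\in\mathcal B} w_B\,d(A,B)$$
for some real weights $w_B$.

## 3. Reconstructing the matroid

A *cut* of a graph is an unordered partition of its vertex set into two nonempty *sides*. An edge *crosses* the cut if its ends lie on different sides.

In the next two lemmas, $M$ has no loops or coloops. Each element $e$ then defines a cut $c(e)$ of $G(M)$, whose sides are
$$H_e=\{X\in\mathcal B: e\in X\}\qquad\text{and}\qquad\mathcal B\setminus H_e .$$

We now define cuts using only the graph. For an edge $uv$ of a connected graph, put
$$W=\{x: d(x,u)<d(x,v)\},\qquad T=\{x:d(x,u)=d(x,v)\}.$$
Suppose that the subgraph induced by $T$ has at most two connected components. Call them $T_1$ and $T_2$, taking missing ones to be empty. The *two cuts of the edge* are the cut with side $W\cup T_1$ and the cut with side $W\cup T_2$. They may coincide, and we count them with multiplicity. The edge crosses both, and swapping $u$ and $v$ gives the same two cuts.

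**Lemma 2.** *If $A$ and $B=A-a+b$ are adjacent bases, then the two cuts of the edge $AB$ are defined, and they are $c(a)$ and $c(b)$.*

*Proof.* By (1), every basis $X$ satisfies
$$d(X,B)-d(X,A)=\chi_X(a)-\chi_X(b).$$
So $W$ consists of the bases containing $a$ but not $b$. Likewise $T=T_1\cup T_2$, where $T_1$ consists of the bases containing both and $T_2$ of those containing neither. Each $T_i$ is empty or connected, by the paths of Lemma 1(i). No edge joins $T_1$ to $T_2$, since an exchange removes only one element. Finally, $W\cup T_1=H_a$ and $W\cup T_2=\mathcal B\setminus H_b$. ∎

The graph does not say which side of $c(e)$ is $H_e$. Switching the sides for all $e$ in a set $S$ replaces each basis $A$ by $A\triangle S$. The next lemma identifies this ambiguity with duality.

**Lemma 3.** *Let $S\subseteq E$, and suppose that the sets $A\triangle S$, for $A\in\mathcal B$, all have the same size. Then $M=M_1\oplus M_2$ for matroids $M_1$ on $S$ and $M_2$ on $E\setminus S$, and the sets $A\triangle S$ are the bases of $M_1^*\oplus M_2$.*

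*Proof.* Since $|A\triangle S|=r+|S|-2|A\cap S|$, the number $|A\cap S|$ is constant. So every exchange takes place inside $S$ or inside $E\setminus S$. Hence the families $\{A\cap S:A\in\mathcal B\}$ and $\{A\setminus S:A\in\mathcal B\}$ inherit (X) and define matroids $M_1$ and $M_2$.

Given bases $A$ and $B$, exchange the elements of $(A\setminus B)\cap S$, one at a time, for elements of $B$. This turns $A$ into $(B\cap S)\cup(A\setminus S)$, which is therefore a basis. Thus $M=M_1\oplus M_2$. The last claim follows from $A\triangle S=(S\setminus A)\cup(A\setminus S)$. ∎

**Proof of Theorem B.** Deleting loops and coloops, renaming elements and dualising components all preserve the numbers $|A\triangle B|$. They therefore preserve the basis graph.

Conversely, let $M$ and $M'$ be matroids on $E$ and $E'$ without loops or coloops, and let $\varphi\colon G(M)\to G(M')$ be an isomorphism. Identify the two graphs by $\varphi$.

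Let $\pi$ be any cut. Since the graph is connected, some edge $AB$ crosses $\pi$. An element $e$ with $c(e)=\pi$ must be one of the two elements of $A\triangle B$. So Lemma 2 gives:

> $(*)$ The number of elements $e$ with $c(e)=\pi$ equals the multiplicity of $\pi$ among the two cuts of any edge crossing $\pi$.

That multiplicity depends only on the graph, so it is the same for $M$ and $M'$. Hence there is a bijection $\sigma\colon E\to E'$ with $c(\sigma(e))=c(e)$ for all $e$. Let $S$ be the set of $e$ for which $H_{\sigma(e)}$ is the complement of $H_e$. For all other $e$ we have $H_{\sigma(e)}=H_e$. Therefore
$$\varphi(A)=\sigma(A\triangle S)\qquad\text{for all }A\in\mathcal B. \tag{2}$$
The bases of $M'$ all have the same size, so Lemma 3 gives $M=M_1\oplus M_2$ and $M'\cong M_1^*\oplus M_2$. Dualising $M_1$ is the same as dualising each of its components. ∎

Formula (2) also shows that every isomorphism between these basis graphs is induced by a symmetry of the unit cube.

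## 4. The algorithm

The algorithm follows the proof of Theorem B and then checks its own output.

1. Reject if $G$ is disconnected. Otherwise compute all distances and a spanning tree. Compute the two cuts of each tree edge, and reject if for some tree edge they are not defined.
2. Give each tree edge two *symbols*: $(\pi,1)$ and $(\pi',1)$ if its cuts $\pi,\pi'$ are distinct, and $(\pi,1)$ and $(\pi,2)$ if both equal $\pi$. Let $E$ be the set of all symbols, so that $|E|\le 2(n-1)$.
3. For each symbol $e$, choose a side $K_e$ of its cut, subject to one condition per tree edge: if the edge has symbols $e,f$, then $K_e$ and $K_f$ contain different ends of it. Reject if this is impossible. Label each vertex $v$ by $\ell(v)=\{e\in E: v\in K_e\}$.
4. Check that the labels are distinct and of equal size, that $u,v$ are adjacent exactly when $|\ell(u)\setminus\ell(v)|=1$, and that the labels satisfy (X). If so, return $\ell$. Otherwise reject.

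**Proof of Theorem C.** *Correctness.* By Step 4, any returned labelling is valid. It remains to show that $G=G(M)$ is never rejected. We may assume that $M$ has no loops or coloops.

Step 1 succeeds by Lemmas 1 and 2. Every cut is crossed by a tree edge. So, by Lemma 2 and $(*)$, we may identify the symbols with the elements of $M$, preserving their cuts, and each tree edge then carries the two elements exchanged along it. In particular, Step 3 has the solution $K_e=H_e$.

Take any solution of Step 3 and put $S=\{e:K_e\ne H_e\}$. Then $\ell(A)=A\triangle S$ for every basis $A$. Along a tree edge, the label changes only in the two symbols of that edge, and by Step 3 it loses one and gains the other. So all labels have the same size, and by Lemma 3 they are the bases of a matroid. Since $\ell(A)\triangle\ell(B)=A\triangle B$, all checks in Step 4 succeed.

*Running time.* Step 1 consists of $O(n)$ graph searches, each costing $O(n^2)$. Step 2 makes $O(n^2)$ comparisons of cuts, each costing $O(n)$. Step 3 is a system of $n-1$ equations $s_e+s_f=\text{constant}$ over $\mathbb F_2$. It is solved, or found inconsistent, by fixing one variable in each connected part of the system and propagating. Writing down the labels costs $O(n^2)$.

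In Step 4, comparing two labels costs $O(n)$, so all checks except (X) cost $O(n^3)$ together. To check (X), record for each vertex $u$ the pairs $(a,b)$ with $a\in\ell(u)$ and $b\notin\ell(u)$ for which $\ell(u)-a+b$ is a label. There is one such pair for each neighbour of $u$. Store these pairs both as a list and as an $E\times E$ Boolean table, at a total cost of $O(n^3)$.

For each ordered pair of vertices $(u,v)$, run through the pairs $(a,b)$ in the list of $u$, and mark $a$ whenever $(b,a)$ is in the table of $v$. Axiom (X) holds for $\ell(u),\ell(v)$ exactly when every element of $\ell(u)\setminus\ell(v)$ is marked. This costs $O(n)$ per pair of vertices, and $O(n^3)$ in total. ∎
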